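\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\Sphere}[1]{S^{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\hol}{\mathfrak{hol}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Sharp bounds for infinitesimal deformations]{Sharp bounds for infinitesimal deformations of sphere mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that a map $\Sphere{2n-1}\to\Sphere{2m-1}$ which is $k$-nondegenerate at some point has at most $\frac{2k+n}{n}m^2$ linearly independent infinitesimal deformations. This improves a bound of Reiter in terms of the degree. The case of equality is characterized for all rational maps, and in each degree $d\geq3$ it occurs for uncountably many inequivalent maps. The largest number of infinitesimal deformations for given bounds on the degree and the target dimension is determined up to a factor depending only on $n$. Without a restriction on the degree it is of order $m^{2+1/\lfloor n/2\rfloor}$. In particular the homogeneous maps are optimal for their targets if $n=2$, but not if $n\geq 3$ and the degree is large.
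\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and let $\Sphere{2n-1}$ be the boundary of the unit ball of $\C^n$. A \textit{sphere map} is a nonconstant rational map $H=P/Q:\Sphere{2n-1}\to\Sphere{2m-1}$, written in lowest terms, with $Q\neq0$ on $\Sphere{2n-1}$. Its \textit{degree} is $\max\{\deg P,\deg Q\}$. By Forstneri\v c \cite{Fo}, rationality is automatic for real-analytic CR maps of spheres. Two sphere maps are \textit{equivalent} if they differ by automorphisms of the two balls. The basic example is the \textit{homogeneous sphere map}
\[
H^d_n(z)=\Bigl(\sqrt{d!/\alpha!}\;z^\alpha\Bigr)_{|\alpha|=d},
\]
which has $K(n,d)=\binom{n+d-1}{d}$ components.

An \textit{infinitesimal deformation} of $H$ is a map $X$ into $\C^m$, holomorphic near the sphere, such that $\re(X\cdot\bar H)=0$ on the sphere. Here $v\cdot w=\sum_jv_jw_j$. These maps form a real vector space $\hol(H)$, which was used by della Sala, Lamel and Reiter \cite{dSLR1,dSLR2} to study local rigidity. Its dimension is infinite unless $H$ is \textit{holomorphically nondegenerate}, which means that $X\cdot\bar H=0$ has only the trivial holomorphic solution, cf.\ \cite{LM}. For holomorphically nondegenerate maps of degree $d$, Reiter \cite[Theorem 2]{Re} deduced from D'Angelo's reflection map \cite{DA03} that\footnote{In the arXiv version of \cite{Re} the denominator $n$ is misprinted as $d$. The count in the proof given there yields the value in \eqref{eq:reiter}.}
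\begin{equation}\label{eq:reiter}
\dim\hol(H)\leq\dim\hol(H^d_n)=\frac{2d+n}{n}K(n,d)^2.
\end{equation}
He also showed that a \textit{polynomial} map with equality is unitarily equivalent to $H^d_n$.

The first result of this article replaces both $d$ and $K(n,d)$ in \eqref{eq:reiter} by quantities which are in general smaller. Following Lamel \cite{La}, $H$ is \textit{$k$-nondegenerate} at $p$ if the CR derivatives of $\bar H$ of order at most $k$ span $\C^m$ at $p$, and $k$ is minimal with this property. If such a $k$ exists, $H$ is \textit{finitely nondegenerate} at $p$. A holomorphically nondegenerate map of degree $d$ is $k$-nondegenerate at some point, and then
\begin{equation}\label{eq:kmd}
1\leq k\leq d,\qquad m\leq K(n,k)\leq K(n,d).
\end{equation}

\begin{theorem}\label{thm:main}
Let $H:\Sphere{2n-1}\to\Sphere{2m-1}$ be a holomorphically nondegenerate sphere map of degree $d$. Let $k$ be the least integer such that $H$ is $k$-nondegenerate at some point. Then
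\begin{equation}\label{eq:main}
\dim\hol(H)\leq\frac{2k+n}{n}\,m^2.
\end{equation}
Equality holds if and only if $m=K(n,d)$ and $H$ is finitely nondegenerate at every point of $\Sphere{2n-1}$. If $n=2$, then $k=m-1$, and \eqref{eq:main} reads $\dim\hol(H)\leq m^3$.
\end{theorem}

Maps with equality in \eqref{eq:main} will be called \textit{extremal}. They satisfy $k=d$ by \eqref{eq:kmd}, so they are also exactly the maps with equality in \eqref{eq:reiter}. The next theorem shows that polynomiality can be dropped from Reiter's characterization of $H^d_n$ if and only if $d\leq2$.

\begin{theorem}\label{thm:extremal}
For every $n\geq2$ the following holds:
\begin{itemize}
\item[(a)] Each extremal map of degree $d\leq2$ is equivalent to $H^d_n$.
\item[(b)] For each $d\geq3$ there are uncountably many pairwise inequivalent extremal maps of degree $d$.
\item[(c)] Each polynomial without zeros on $\Sphere{2n-1}$ is the denominator of extremal maps of all sufficiently large degrees.
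\end{itemize}
\end{theorem}

Catlin and D'Angelo \cite{CD} realized all such denominators by sphere maps, without control of the target dimension. Cubic maps $\Sphere3\to\Sphere7$ which are not equivalent to polynomial maps were found by Faran, Huang, Ji and Zhang \cite{FHJZ}. Recently the denominators of cubic maps of $\Sphere3$ were determined in \cite{DGH}, where it is also shown that all of them occur in target dimension $K(2,3)=4$.

By Theorem \ref{thm:main} no holomorphically nondegenerate map with the source and target of $H^d_2$ has more infinitesimal deformations than $H^d_2$, whatever its degree. It is natural to expect the same for $n\geq3$, but this fails even in the order of magnitude. Let $D_n(m,d)$ be the maximum of $\dim\hol(H)$ over all holomorphically nondegenerate sphere maps of $\Sphere{2n-1}$ with at most $m$ components and of degree at most $d$. In view of \eqref{eq:kmd} only the range $m\leq K(n,d)$ needs to be considered.

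\begin{theorem}\label{thm:growth}
Let $\ell=\lfloor n/2\rfloor$. There is a constant $c_n>0$ such that for all $d\geq1$ and $n\leq m\leq K(n,d)$,
\[
c_n\,m^2\min\{d,m^{1/\ell}\}\leq D_n(m,d)\leq2(n-1)\,m^2\min\{d,m^{1/\ell}\}.
\]
In particular every holomorphically nondegenerate $H:\Sphere{2n-1}\to\Sphere{2m-1}$ satisfies $\dim\hol(H)\leq2(n-1)m^{2+1/\ell}$. For every sufficiently large $m$ there is such a map, which is monomial, with $\dim\hol(H)\geq c_nm^{2+1/\ell}$.
\end{theorem}

For the homogeneous maps $\dim\hol$ is of order $m^{2+1/(n-1)}$, which is smaller as soon as $n\geq3$. The best constants in Theorem \ref{thm:growth} for $n\geq3$ are not determined here.

The upper bounds are local and hold for maps from any Levi-nondegenerate real-analytic hypersurface into any real-analytic hypersurface, see Theorem \ref{thm:general}. They rest on the observation that the scalar function $X\cdot\bar H$ satisfies one system of equations along the CR directions and another along the conjugate directions. The solutions are compared with those of a weighted homogeneous model. This way of bounding a solution space is familiar from Chern--Moser \cite{CM}; for linear systems on contact manifolds see Eastwood--Gover \cite{EG} and Neusser \cite{Ne}. The models needed here are estimated in section \ref{sec:model}, and the comparison is made in section \ref{sec:upper}. Theorems \ref{thm:main}, \ref{thm:extremal} and \ref{thm:growth} are proved in sections \ref{sec:equality}, \ref{sec:extremal} and \ref{sec:many} respectively.

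\section{Preliminaries}

This section fixes the notation and collects some elementary facts. The set $\N$ contains $0$.

\subsection{Maps of hypersurfaces}
Let $M\subset\C^n$ and $M'\subset\C^m$ be real-analytic hypersurfaces, with $M$ connected, and let $H:M\to M'$ be a real-analytic CR map. Let $\rho'$ be a local real defining function of $M'$ with complex gradient $\rho'_{z'}$. Then $\hol(H)$ consists of the real-analytic CR maps $X:M\to\C^m$ with $\re(X\cdot\rho'_{z'}(H,\bar H))=0$. For a local basis $\bar L_1,\dots,\bar L_{n-1}$ of CR vector fields put
\[
E_j(p)=\Span_{\C}\{\bar L^\beta\rho'_{z'}(H,\bar H)|_p:|\beta|\leq j\}.
\]
This space does not depend on the choices made, and $\dim E_j(p)\leq K(n,j)$. The map is $k$-nondegenerate at $p$ if $k$ is the least integer with $E_k(p)=\C^m$.

\subsection{The reflection matrix and tangent hyperplanes}
Let $H=P/Q$ be a sphere map of degree $d$, and let $P=\sum_jP^j$ be the homogeneous expansion of $P$. As in \cite{DA03,Re}, the \textit{reflection matrix} is the $K(n,d)\times m$-matrix $V$ of holomorphic polynomials defined by
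\begin{equation}\label{eq:V}
V(z)c\cdot\overline{H^d_n(z)}=c\cdot\sum_{j=0}^d\overline{P^j(z)}\,\|z\|^{2(d-j)},\qquad c\in\C^m.
\end{equation}
(It is denoted by $V_H$ in \cite{Re}.) For $p\in\Sphere{2n-1}$ let $\Lambda_p=\{z:z\cdot\bar p=1\}$. The following lemma is a form of \cite[Theorem 1]{Re}.

\begin{lemma}\label{lem:nondeg}
For $p\in\Sphere{2n-1}$ the following are equivalent:
\begin{itemize}
\item[(a)] $H$ is finitely nondegenerate at $p$.
\item[(b)] $E_d(p)=\C^m$.
\item[(c)] The components of $P$ are linearly independent on $\Lambda_p$.
\item[(d)] $V(p)$ is injective.
\end{itemize}
The map $H$ is holomorphically nondegenerate if and only if they hold for some $p$.
\end{lemma}

\begin{proof}
Choose unitary coordinates with $p=(0,\dots,0,1)$. The CR vector fields $\partial_{\bar z_j}-(z_j/z_n)\partial_{\bar z_n}$ have holomorphic coefficients. Hence $c\cdot E_j(p)=0$ if and only if $\bar c\cdot P|_{\Lambda_p}$ vanishes at $p$ to an order greater than $j$. This shows that (a), (b) and (c) are equivalent. Polarizing \eqref{eq:V} gives $V(p)c\cdot\bar H^d_n=c\cdot\bar P$ on $\Lambda_p$. A nonzero homogeneous polynomial cannot vanish on $\Lambda_p$, so (c) and (d) are equivalent.

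If $X\cdot\bar H=0$, then $X(q)\cdot E_d(q)=0$ for all $q$. Thus (b) forces $X=0$ near $p$, and hence everywhere. If (d) fails for all $p$, then $V$ has rank less than $m$ over $\C(z)$. So there is a polynomial vector $X\neq0$ with $VX=0$, and $X\cdot\bar H=0$ on the sphere by \eqref{eq:V}.
\end{proof}

Since $m\geq2$ for a nonconstant map, \eqref{eq:kmd} follows.

Denote by $\Sigma(H)$ the complex vector space of functions on the sphere which can be written both as $X\cdot\bar H$ and as $\bar Y\cdot H$, with $X$ and $Y$ holomorphic near the sphere. It is invariant under conjugation, and its purely imaginary elements are the functions $X\cdot\bar H$ with $X\in\hol(H)$. Therefore, if $H$ is holomorphically nondegenerate,
\begin{equation}\label{eq:Sigma}
\dim_{\R}\hol(H)=\dim_{\C}\Sigma(H).
\end{equation}

\subsection{Initial terms}
Consider polynomials in variables of nonnegative real weights, or power series in variables of positive real weights. For $u\neq0$ let $\wt(u)$ be the least weight of a monomial of $u$, and let $\ini(u)$ be the sum of the terms of this weight. For a finite-dimensional space $U$ let $\ini(U)$ be the span of the initial terms of its elements. This is the graded space associated with the filtration of $U$ by weight. Hence $\dim\ini(U)=\dim U$, and every nonzero weighted homogeneous element of $\ini(U)$ is the initial term of an element of $U$.

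\section{A model system on the Heisenberg group}\label{sec:model}

In this section two estimates for the number of solutions of the model equations are proved. On the ring $\C[x,y,s]$, where $x,y\in\C^{n-1}$ and $s\in\C$, consider
\[
L_j=\partial_{x_j}+y_j\partial_s,\qquad\bar L_j=\partial_{y_j},\qquad T=\partial_s.
\]
The only nontrivial commutators are $[\bar L_j,L_j]=T$. If $t=s-x\cdot y$, then $L_j$ becomes $\partial_{x_j}$ in the coordinates $(x,y,t)$.

\begin{definition}
A nonempty set $A\subset\N^{n-1}$ is a \textit{lower set} if with each $\alpha$ it contains all multiindices which are componentwise at most $\alpha$. Put $\Delta_k=\{\alpha\in\N^{n-1}:|\alpha|\leq k\}$, so that $\#\Delta_k=K(n,k)$. For lower sets $A$ and $B$ define
\[
\Sigma(A,B)=\{u\in\C[x,y,s]:L^\alpha u=0\text{ for }\alpha\notin A,\ \bar L^\beta u=0\text{ for }\beta\notin B\}.
\]
\end{definition}

\begin{proposition}\label{prop:model}
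Let $A,B\subset\Delta_k$ be lower sets with at most $m$ elements each, and let $\ell=\lfloor n/2\rfloor$.
\begin{itemize}
\item[(a)] $\dim\Sigma(A,B)\leq\frac{2k+n}{n}m^2$, and equality implies $A=B=\Delta_k$ and $m=K(n,k)$.
\item[(b)] $\dim\Sigma(A,B)\leq2(n-1)m^{2+1/\ell}$.
\end{itemize}
\end{proposition}

\begin{proof}
For (a) it is first shown that for each $1\leq j\leq n-1$,
\begin{equation}\label{eq:slice}
\dim\Sigma(A,B)\leq\sum_{\alpha\in A}\sum_{\beta\in B}(1+\alpha_j+\beta_j).
\end{equation}
Let $n=2$, $A=\{0,\dots,a\}$ and $B=\{0,\dots,b\}$. Since $xy=s-t$, each polynomial has a unique expression
\[
u=\sum_{i\geq0}x^if_i(s,t)+\sum_{i\geq1}y^ig_i(s,t).
\]
It lies in $\Sigma(A,B)$ if and only if it has degree at most $a$ in $x$ in the coordinates $(x,y,t)$, and degree at most $b$ in $y$ in the coordinates $(x,y,s)$. This means that $f_i$ has bidegree at most $(a-i,b)$ and $g_i$ has bidegree at most $(a,b-i)$. So the dimension is
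\[
(b+1)\binom{a+2}{2}+(a+1)\binom{b+1}{2}=(a+1)(b+1)\Bigl(1+\frac a2+\frac b2\Bigr),
\]
which is the right-hand side of \eqref{eq:slice}.

For $n\geq3$ assume $j=1$ and write $x=(x_1,x')$, $y=(y_1,y')$. Give weight $0$ to $x_1,y_1,s$ and weight $1$ to the other variables. For $i\geq2$ the part of $L_i$ of lowest weight is $\partial_{x_i}$. Let $0\neq u\in\Sigma(A,B)$ and write
\[
\ini(u)=\sum_{\alpha',\beta'}x'^{\alpha'}y'^{\beta'}u_{\alpha'\beta'}(x_1,y_1,s).
\]
Then $L_1^{\alpha_1}\partial_{x'}^{\alpha'}\ini(u)=0$ for $(\alpha_1,\alpha')\notin A$, and so $L_1^{\alpha_1}u_{\alpha'\beta'}=0$. In the same way $\bar L_1^{\beta_1}u_{\alpha'\beta'}=0$ for $(\beta_1,\beta')\notin B$. Applying the case $n=2$ to each coefficient $u_{\alpha'\beta'}$ and summing gives \eqref{eq:slice}.

Along a maximal segment of $A$ parallel to the $j$-th axis, $\alpha_j$ takes the values $0,\dots,a$, while $k-|\alpha|$ takes the values $c+a,\dots,c$ for some $c\geq0$. Hence $\sum_A\alpha_j\leq\sum_A(k-|\alpha|)$. Summation over $j$ gives
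\[
\frac1{n-1}\sum_{\alpha\in A}|\alpha|\leq\frac kn\,\#A.
\]
Equality requires $c=0$ for all segments in all directions, that is, $A=\Delta_k$. The same holds for $B$, and (a) follows by averaging \eqref{eq:slice} over $j$.

For (b) put $h=\lfloor m^{1/\ell}\rfloor$. Since $(h+1)^\ell>m$, no element of $A$ or $B$ has $\ell$ entries which are at least $h$. With $N_j=L_j\bar L_j$ the commutation relations give
\[
L_j^h\bar L_j^h=\prod_{i=0}^{h-1}(N_j-iT),\qquad\bar L_j^hL_j^h=\prod_{i=1}^{h}(N_j+iT).
\]
These are coprime binary forms of degree $h$ in the commuting operators $N_j$ and $T$. Their Sylvester matrix is invertible, so the ideal which they generate contains all forms of degree $2h-1$. Thus
\[
T^{2h-1}=a_jL_j^h+b_j\bar L_j^h,
\]
with $a_j,b_j$ in the algebra generated by $L_j$ and $\bar L_j$. Multiply these identities for $j=1,\dots,2\ell-1$, noting that $2\ell-1\leq n-1$. Each term of the product contains $\ell$ factors $L_j^h$ or $\ell$ factors $\bar L_j^h$ with distinct indices. Operators with different indices commute, so these factors can be moved to the right, and the term annihilates $\Sigma(A,B)$. Hence $T$, which maps $\Sigma(A,B)$ to itself, satisfies $T^{(2\ell-1)(2h-1)}=0$ there. Its kernel in $\Sigma(A,B)$ is spanned by the $x^\alpha y^\beta$ with $\alpha\in A$ and $\beta\in B$. It follows that $\dim\Sigma(A,B)\leq(2\ell-1)(2h-1)m^2$, which implies (b).
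\end{proof}

\section{Infinitesimal deformations of maps of hypersurfaces}\label{sec:upper}

In this section the estimates for the model are transferred to CR maps.

\begin{theorem}\label{thm:general}
Let $M\subset\C^n$ and $M'\subset\C^m$ be real-analytic hypersurfaces, with $M$ connected and Levi-nondegenerate. Let $H:M\to M'$ be a real-analytic CR map which is $k$-nondegenerate at some point, where $k\geq1$. Then
\[
\dim\hol(H)\leq m^2\min\Bigl\{\frac{2k+n}{n},\ 2(n-1)m^{1/\lfloor n/2\rfloor}\Bigr\}.
\]
\end{theorem}

For the identity map of $M$ this contains the classical bound $n(n+2)$ for infinitesimal automorphisms.

\begin{proof}
Call $p\in M$ \textit{regular} if $E_k(p)=\C^m$ and $\dim E_j$ is constant near $p$ for all $j\leq k$. By semicontinuity the regular points form a nonempty open set. Fix such a point $p$.

\textit{Coordinates and weights.} Let $\mathcal M\subset\C^n_z\times\C^n_\zeta$ be the complexification of $M$ near $(p,\bar p)$. There are holomorphic coordinates $(x,s)$ for $z$ and $(y,t)$ for $\zeta$, centered at $p$ and $\bar p$, in which $\mathcal M$ is given by
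\begin{equation}\label{eq:normal}
s=t+x\cdot y+R(x,y,t),
\end{equation}
where each monomial of $R$ has degree at least $3$ and is divisible by some $x_iy_j$. They are obtained from normal coordinates \cite[Chapter IV]{BER} by a linear change of $y$, using that the Levi form is nondegenerate. Take $(x,y,s)$ as coordinates on $\mathcal M$. The vector fields $\bar L_j=\partial_{y_j}$ annihilate functions of $z$, and the vector fields $\mathcal L_j=L_j+R_{x_j}\partial_s$ annihilate functions of $\zeta$.

Put $\delta=1/(2k+2)$. Choose $\varepsilon_j\in(\delta,1/(2k+1))$ such that $1,\varepsilon_1,\dots,\varepsilon_{n-1}$ are linearly independent over $\mathbb Q$, and set
\begin{equation}\label{eq:weights}
\wt(y_j)=\varepsilon_j,\qquad\wt(x_j)=1-\varepsilon_j,\qquad\wt(s)=\wt(t)=1.
\end{equation}
Every variable has weight greater than $\delta$, and every monomial of $R$ has weight greater than $1-\frac1{2k+1}+2\delta>1$. So on $\mathcal M$ the initial term of $t$ is $s-x\cdot y$, and the part of $\mathcal L_j$ of lowest weight is $L_j$. Distinct monomials in $y$ have distinct weights. If two of them have the same degree, at most $k$, their weights differ by less than $\delta$. Consequently
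\begin{equation}\label{eq:order}
\wt(y^\beta)<\wt(y^\gamma)\qquad\text{if }|\beta|<|\gamma|\text{ and }|\beta|\leq k.
\end{equation}
The same statements hold for monomials in $x$.

\textit{The equations.} On $\mathcal M$ put $r=\rho'_{z'}(H(z),\bar H(\zeta))$ and $r^*=\rho'_{\bar z'}(H(z),\bar H(\zeta))$. Each $X\in\hol(H)$ defines a germ
\[
u_X=X(z)\cdot r=-\bar X(\zeta)\cdot r^*.
\]
If $u_X=0$, then $X\cdot\bar L^\beta r=0$ for all $\beta$, so $X$ vanishes near $p$ and hence on $M$. The $u_X$ are purely imaginary on the maximally real submanifold $\{(q,\bar q):q\in M\}$ of $\mathcal M$. Therefore their complex span $U$ satisfies $\dim_{\C}U=\dim_{\R}\hol(H)$.

Go through the vectors $\bar L^\beta r(0)$, $\beta\in\Delta_k$, in the order of increasing $\wt(y^\beta)$, and keep those which are not in the span of their predecessors. This selects a set $B_0\subset\Delta_k$ with $m$ elements, and $0\in B_0$. For each $j$ the family $(\bar L^\beta r)_{|\beta|\leq j}$ has constant rank near $0$ in $\mathcal M$, because $p$ is regular and a minor which vanishes at all points $(q,\bar q)$ vanishes identically. By \eqref{eq:order} the members with $\beta\in B_0$ form a basis of its span at $0$, and hence near $0$. So for each $\gamma\in\N^{n-1}\setminus B_0$ there are holomorphic germs $c_\beta$ such that
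\begin{equation}\label{eq:system}
\bar L^\gamma u=\sum_{\beta\in B_0,\ |\beta|\leq|\gamma|}c_\beta\bar L^\beta u
\end{equation}
holds for $u=r$, and thus for all $u\in U$. If a term in the sum has $\wt(y^\beta)>\wt(y^\gamma)$, then $|\beta|=|\gamma|$, and $c_\beta(0)=0$ by the choice of $B_0$. In this case all monomials of $c_\beta$ have weight greater than $\delta>\wt(y^\beta)-\wt(y^\gamma)$. It follows that for $0\neq u\in U$ every monomial on the right-hand side of \eqref{eq:system} has weight greater than $\wt(u)-\wt(y^\gamma)$. Hence $\bar L^\gamma\ini(u)=0$.

Let $B$ be the largest lower set contained in $B_0$. Each $\gamma\notin B$ is componentwise at least as large as some multiindex outside $B_0$, so $\bar L^\gamma\ini(u)=0$ for all $\gamma\notin B$. The vectors $\mathcal L^\alpha r^*(q,\bar q)$, $|\alpha|\leq j$, span $\overline{E_j(q)}$. So the same argument applies to $r^*$, $\mathcal L$ and $x$ in place of $r$, $\bar L$ and $y$, and it produces a lower set $A$. Altogether
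\begin{equation}\label{eq:inclusion}
\ini(u)\in\Sigma(A,B)\quad\text{for }0\neq u\in U,\qquad A,B\subset\Delta_k,\qquad\#A,\#B\leq m.
\end{equation}
Thus every finite-dimensional subspace of $U$ has dimension at most $\dim\Sigma(A,B)$, and Proposition \ref{prop:model} completes the proof.
\end{proof}

\section{The case of equality for sphere maps}\label{sec:equality}

The main point in this section is that equality in the local estimate determines the degree of the map. As in Huang--Ji \cite{HJ}, the degree is read off from the restriction to a hyperplane $\Lambda_p$.

\begin{proposition}\label{prop:degree}
If equality holds in \eqref{eq:main}, then $m=K(n,k)$ and $d=k$.
\end{proposition}

\begin{proof}
Homogenize $P$ and $Q$ to forms of degree $d$. Their common zero set $Z\subset\mathbb P^n$ has codimension at least two. A given point of $\mathbb P^n$ lies in the closure of $\Lambda_p$ only for a closed, nowhere dense set of $p\in\Sphere{2n-1}$. So there is a regular point $p$ such that this closure contains no component of $Z$. The restricted forms then have no common factor, and $H|_{\Lambda_p}$ has degree $d$.

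Assume $p=(0,\dots,0,1)$ and write $z=(z',z_n)$, $\zeta=(\zeta',\zeta_n)$. In the coordinates
\[
x=z'/z_n,\qquad s=1/z_n-1,\qquad y=\zeta',\qquad t=\zeta_n-1,
\]
the equation $z\cdot\zeta=1$ becomes \eqref{eq:normal} with $R=0$. Use the weights \eqref{eq:weights} and the space $U$ from the proof of Theorem \ref{thm:general}, now with $r=\bar H(\zeta)$. By \eqref{eq:inclusion} and Proposition \ref{prop:model}(a), the assumed equality gives
\begin{equation}\label{eq:full}
m=K(n,k),\qquad\ini(U)=\Sigma(\Delta_k,\Delta_k).
\end{equation}

Write $v=(x,s)$, and let $\mathcal H_j$ be the space of forms of degree $j$ in $v$. Let $W\subset\C\{y\}$ be the span of the components of $\bar H(y,1)$. Since $E_k(p)=\C^m$, each nontrivial combination of these components contains a monomial of degree at most $k$. By \eqref{eq:order} this implies:
\begin{itemize}
\item[$(*)$] The initial term of a nonzero element of $\C[v]\otimes W$ has degree at most $k$ in $y$.
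\end{itemize}
Consider the $\C[v]$-module
\[
\Gamma=\{g\in\C[v]\otimes\C\{y\}:t^kg\in\C[v]\otimes W\},\qquad t=s-x\cdot y.
\]
The map $g\mapsto g|_{y=0}$ is injective on $\Gamma$. Indeed, if $g\neq0$ and $g|_{y=0}=0$, then $\ini(t^kg)=t^k\ini(g)$ has degree greater than $k$ in $y$, contrary to $(*)$.

Next it is shown that the image of this map contains $\mathcal H_k$. Let $h\in\mathcal H_k$ be a monomial. Then $t^kh$ belongs to $\Sigma(\Delta_k,\Delta_k)$ and is weighted homogeneous of weight greater than $2k-\frac12$. By \eqref{eq:full} it is the initial term of some $u\in U$. Write $u=X(v)\cdot\bar H(y,1+t)$, and let $X_j$ be the lowest nonzero homogeneous part of $X$. The part of $u$ of lowest degree in $v$ is
\[
u_j=X_j(v)\cdot\bar H(y,1)\in\mathcal H_j\otimes W.
\]
By $(*)$ one has $\wt(u)\leq\wt(u_j)<j+\frac12$, and so $j\geq2k$. Since $t^kh$ has degree $2k$ in $v$, it follows that $j=2k$ and $\ini(u_{2k})=t^kh$.

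For $|\gamma|=k+1$, the analogue of \eqref{eq:system} expresses $L^\gamma u$ by the $L^\alpha u$, $|\alpha|\leq k$, with holomorphic coefficients. Each $L_i$ is homogeneous of degree $-1$ in $v$. Comparing the terms of degree $k-1$ in $v$ gives $L^\gamma u_{2k}=0$. In the coordinates $(x,y,t)$ the function $u_{2k}$ is therefore a form of degree $2k$ in $(x,t)$ which has degree at most $k$ in $x$. So $u_{2k}=t^kg$, where $g\in\Gamma$ is homogeneous of degree $k$ in $v$ and $\ini(g)=h$. The elements $g$ obtained from the different monomials $h$ are linearly independent. By the injectivity shown above, their restrictions to $y=0$ span $\mathcal H_k$.

In particular there are $g_1,g_2\in\Gamma$, homogeneous of degree $k$ in $v$, which restrict to $s^k$ and $x_1^k$. Injectivity gives $x_1^kg_1=s^kg_2$. Hence $g_1=s^k\phi(y)$ with $\phi(0)=1$. The coefficients of $(s-x\cdot y)^ks^k\phi(y)$ with respect to $v$ lie in $W$, so $y^\beta\phi\in W$ for all $|\beta|\leq k$. Since $\dim W=K(n,k)$, these functions span $W$. Finally $1=H(p)\cdot\bar H(y,1)$ belongs to $W$, so $1/\phi$ is a polynomial of degree at most $k$. Thus $H|_{\Lambda_p}$ has degree at most $k$. This gives $d\leq k$, and $d=k$ by \eqref{eq:kmd}.
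\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality is part of Theorem \ref{thm:general}. It is an equality for $H^d_n$, as computed in \cite{Re}. Indeed, $\Sigma(H^d_n)$ contains all $z^\alpha\bar z^\beta$ with $|\alpha|,|\beta|\leq d$, and modulo $\|z\|^2-1$ these span a space of dimension
\[
\binom{n+d}{n}^2-\binom{n+d-1}{n}^2=\frac{2d+n}{n}K(n,d)^2.
\]

By \eqref{eq:V} one has $|Q|^2X\cdot\bar H=QVX\cdot\bar H^d_n$ on the sphere. So $X\in\hol(H)$ if and only if $QVX\in\hol(H^d_n)$, and the map $X\mapsto QVX$ is injective. If $m=K(n,d)$ and $H$ is finitely nondegenerate everywhere, then $k=d$ by \eqref{eq:kmd}, and $QV$ is invertible near the sphere by Lemma \ref{lem:nondeg}. Hence $\hol(H)\cong\hol(H^d_n)$ and equality holds in \eqref{eq:main}.

Conversely, assume equality. By Proposition \ref{prop:degree} one has $k=d$ and $m=K(n,d)$, so $QV\hol(H)=\hol(H^d_n)$. The latter space contains $iCH^d_n$ for each Hermitian matrix $C$, and the values of these maps at any $p\in\Sphere{2n-1}$ span $\C^m$ over $\C$. Thus $V(p)$ is invertible, and $H$ is finitely nondegenerate at $p$.

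Finally let $n=2$ and let $p$ be a regular point. Then $\dim E_{j+1}\leq\dim E_j+1$. If $E_{j+1}=E_j$ near $p$, differentiation shows $E_i=E_j$ for all $i\geq j$. So $\dim E_j(p)=\min\{j+1,m\}$, and $k=m-1$.
\end{proof}

\section{Constructions of extremal sphere maps}\label{sec:extremal}

In this section extremal maps are obtained by applying D'Angelo's tensor operation \cite{DA88} as far as possible. The argument is modeled on the maximality property of the outer factor in the Fej\'er--Riesz theorem, see \cite{DR}.

Let $\cP_d$ be the space of polynomials on $\C^n$ of degree at most $d$. A \textit{squared norm over $\cP_d$} is a function $\|f\|^2$, where the components of $f$ lie in $\cP_d$. Equivalently, it is a polynomial $\sum_{|\alpha|,|\beta|\leq d}c_{\alpha\beta}z^\alpha\bar z^\beta$ with positive semidefinite coefficient matrix. The span of the components of $f$ corresponds to the range of this matrix, so it is determined by $\|f\|^2$. If $g$ lies in this span, then $\|f\|^2-\varepsilon|g|^2$ is a squared norm for small $\varepsilon>0$.

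\begin{proposition}\label{prop:outer}
Let $d\geq 1$ and let $Q\in\cP_d$ have no zeros on $\Sphere{2n-1}$. Assume that $|Q|^2=\|F\|^2$ on $\Sphere{2n-1}$, where the components of $F$ span $\cP_d$. Then $Q$ is the denominator of an extremal map of degree $d$.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the set of squared norms $\Theta$ over $\cP_{d-1}$ for which $\|F\|^2+(\|z\|^2-1)\Theta$ is a squared norm. It is closed and contains $0$. It is bounded, since $0\leq\Theta\leq\|F\|^2/(1-\|z\|^2)$ on the ball. Choose $\Theta\in\mathcal C$ whose coefficient matrix has maximal trace, and write
\begin{equation}\label{eq:outer}
\|F\|^2+(\|z\|^2-1)\Theta=\|P\|^2,
\end{equation}
where $P$ has $m$ linearly independent components in $\cP_d$. Suppose that their span contains some $0\neq g\in\cP_{d-1}$. Then $\|P\|^2-\varepsilon|g|^2+\varepsilon\|z\|^2|g|^2$ is a squared norm for small $\varepsilon>0$. So $\Theta+\varepsilon|g|^2\in\mathcal C$, which contradicts maximality. Hence $m\leq\dim\cP_d/\cP_{d-1}=K(n,d)$.

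For $p\in\Sphere{2n-1}$ and $z\in\Lambda_p$ one has $\|z\|^2-1=\|z-p\|^2$. So on $\Lambda_p$ both summands on the left of \eqref{eq:outer} are squared norms. It follows that the span of the components of $P|_{\Lambda_p}$ contains the components of $F|_{\Lambda_p}$, which span a space of dimension $K(n,d)$. Thus $m=K(n,d)$, and by Lemma \ref{lem:nondeg} the sphere map $P/Q$ is finitely nondegenerate at every point. By \eqref{eq:kmd} its degree cannot be less than $d$. So $P/Q$ is in lowest terms, has degree $d$, and is extremal by Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extremal}]
By Theorem \ref{thm:main} extremality is invariant under equivalence. An extremal map of degree one has $m=n$ and is an automorphism. By Lebl \cite[Theorem 1.5]{Le} each sphere map of degree two is equivalent to a monomial map. So (a) follows from Reiter's result for polynomial maps $H=P$, which can also be seen as follows. The polynomial $\det V$ has no zeros on the sphere, hence none in the ball by Hartogs' theorem. Invertibility of $V(0)$ means that $P^d=CH^d_n$ with $C$ invertible. If the lowest nonzero part $P^j$ had $j<d$, the highest Fourier coefficient of $\|P(e^{i\theta}z)\|^2=1$ would give $P^d\cdot\bar P^j=0$ on the sphere. By homogeneity this would hold on $\C^n$ and force $P^j=0$. So $P=CH^d_n$, and $C$ is unitary.

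For the other parts note that $\Omega_d=\frac1{d+1}\sum_{j=0}^d\|z\|^{2j}$ equals $1$ on the sphere and has a positive definite coefficient matrix over $\cP_d$. By Catlin--D'Angelo \cite{CD}, a real polynomial which is positive on the sphere agrees there with a squared norm. In (c) this gives $|Q|^2-\varepsilon=\|f\|^2$ on the sphere for some $\varepsilon>0$. For $d\geq\max\{1,\deg f,\deg Q\}$, Proposition \ref{prop:outer} applies with $\|F\|^2=\|f\|^2+\varepsilon\Omega_d$.

For (b) apply Proposition \ref{prop:outer} with $\|F\|^2=\Omega_d+|Q|^2-1$. It shows that every $Q\in\cP_d$ close to $1$ with $Q(0)=1$ is the denominator of an extremal map of degree $d$. These $Q$ fill an open subset of a real affine space of dimension $2\binom{n+d}{n}-2$. Fix an extremal map $H=P/Q$ of degree $d$, and let $\varphi$ and $\psi$ be automorphisms of the source and the target ball. Both are projective transformations, so up to a constant factor the denominator of $\psi\circ H\circ\varphi$ is
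\[
q_\varphi^d\,\bigl((Q-\bar b\cdot P)\circ\varphi\bigr),
\]
where $q_\varphi$ is the denominator of $\varphi$ and $b=\psi^{-1}(0)$. The denominators in one equivalence class, normalized to be $1$ at the origin, thus form a smooth image of a manifold of dimension $n(n+2)+2K(n,d)$. For $d\geq3$,
\[
2\binom{n+d}{n}-2-2K(n,d)=2\binom{n+d-1}{n}-2\geq n(n+3)>n(n+2).
\]
So each class accounts for a set of denominators of measure zero, and there are uncountably many classes.
\end{proof}

\begin{example}
For $0<c<1/\sqrt3$ consider
\[
H(z,w)=\frac{\bigl(\sqrt{1-3c^2}\,z^3,\ \sqrt3\,z(zw-c),\ \sqrt3\,w(zw-c),\ \sqrt{1-3c^2}\,w^3\bigr)}{1-3czw}.
\]
Up to a unitary change of coordinates these are the symmetric denominators of \cite{DGH}. The identity $|z|^6+|w|^6=1-3|zw|^2$ on $\Sphere3$ shows that $H$ maps $\Sphere3$ into $\Sphere7$. The determinant of $V$ is a nonzero multiple of $(1-czw)(1-3czw)$, so $H$ is extremal and $\dim\hol(H)=64$. If $H$ were equivalent to $H^3_2$, the span of $Q$ and the components of $P$ would contain a cube $(1+az+bw)^3$, cf.\ \cite{FHJZ}. The coefficients of $z^2$ and $w^2$ force $a=b=0$, but $1$ is not in this span.
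\end{example}

\section{Sphere maps with many infinitesimal deformations}\label{sec:many}

In this section the lower bounds of Theorem \ref{thm:growth} are proved. The usual correspondence between monomial sphere maps and polynomials which are constant on a hyperplane is used, see \cite{DA88,DL}.

For $\xi\in\C^n$ put $\omega=\xi_1+\dots+\xi_n$ and $\Pi=\{\omega=1\}$. Call a nonconstant polynomial $F=\sum_{\alpha\in I}c_\alpha\xi^\alpha$ with $c_\alpha>0$ \textit{admissible} if $F=1$ on $\Pi$ and the $\xi^\alpha$, $\alpha\in I$, are linearly independent on $\Pi$. Then $H_F=(\sqrt{c_\alpha}z^\alpha)_{\alpha\in I}$ is a sphere map. If no coordinate of $p$ vanishes, the substitution $\xi_j=z_j\bar p_j$ identifies $\Lambda_p$ with $\Pi$. So $H_F$ is holomorphically nondegenerate by Lemma \ref{lem:nondeg}.

Let $n\geq3$, $\ell=\lfloor n/2\rfloor$ and $e=n-1-\ell\geq1$. Thus $e=\ell$ for odd $n$ and $e=\ell-1$ for even $n$.

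\begin{proposition}\label{prop:many}
There are constants $c,C>0$, depending only on $n$, with the following property. For all integers $1\leq b\leq a$ there is an admissible polynomial $F$ of degree at most $5a$, with at most $Ca^\ell b^e$ monomials, such that
\[
\dim\hol(H_F)\geq c\,a^{2\ell+1}b^{2e}.
\]
\end{proposition}

\begin{proof}
Write $\xi'=(\xi_1,\dots,\xi_\ell)$, $\xi''=(\xi_{\ell+1},\dots,\xi_n)$ and
\[
\tau=\xi_1+\dots+\xi_\ell,\qquad\eta=\omega-\tau,\qquad\kappa=\xi_1+\dots+\xi_e,\qquad\sigma=\omega-\kappa.
\]
The deformations will come from the identity $\sigma^j=(1-\kappa)^j$ on $\Pi$, whose two sides involve disjoint sets of variables. The proof has three steps.

\smallskip
\textbf{(A)} \textit{Construction of $F$.} Put
\[
F_1=\tau^{2a+2}\sum_{j=0}^{b-1}\binom{2a+1+j}{j}\eta^j,\qquad G_0=\sum_{i=0}^{2a+1}\binom{b-1+i}{i}\tau^i.
\]
Then $F_1+\eta^bG_0=1$ on $\Pi$. This is the classical identity which lists the outcomes of tossing a coin with probabilities $\tau$ and $\eta$ until the first side has appeared $2a+2$ times or the second side $b$ times.

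Let $J=\{0\}$ for odd $n$ and $J=\{0,\dots,a\}$ for even $n$. For $j\in J$ define
\[
g_j=\xi_\ell^{a+1+j}(1-\kappa)^{a-j}\in\C[\xi'].
\]
The monomials of $g_j$ have degrees between $a+1$ and $2a+1$, so all of them occur in $G_0$. Different $g_j$ have no monomial in common, since for even $n$ the variable $\xi_\ell$ does not occur in $\kappa$. Each $g_j$ has a positive coefficient, so there is a largest $\epsilon_j>0$ for which $G_0-\epsilon_jg_j$ has nonnegative coefficients. Then $G=G_0-\sum_j\epsilon_jg_j$ has nonnegative coefficients, contains every monomial in $\xi'$ of degree at most $a$, and omits at least one monomial of each $g_j$. Define $F=F_1+F_2+F_3$, where
\[
F_2=(\eta^b-\xi_n^b)G_0+\xi_n^bG,\qquad F_3=\xi_n^b\xi_\ell^{a+1}\omega^b\sum_{j\in J}\epsilon_j\xi_\ell^j\sigma^{a-j}.
\]
All three summands have nonnegative coefficients. On $\Pi$ one has $F_3=\xi_n^b\sum_j\epsilon_jg_j$, and hence $F=1$. The monomials of $F_3$ are exactly
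\begin{equation}\label{eq:F3}
\xi_n^b\xi_\ell^{a+1}\xi^\alpha,\qquad|\alpha|=a+b,\quad\alpha_1+\dots+\alpha_e\leq b.
\end{equation}
The degree of $F$ is $2a+2b+1\leq5a$. The number of monomials is $O(a^{\ell-1}b^{e+1})$ for $F_1$ and $O(a^\ell b^e)$ for $F_2$ and $F_3$. Since $b\leq a$, the total is at most $Ca^\ell b^e$.

\smallskip
\textbf{(B)} \textit{$F$ is admissible.} Assume that $f_1+f_2+f_3=0$ on $\Pi$, where $f_i$ is a linear combination of the monomials of $F_i$.

Suppose $f_1\neq0$, and let $f_{1,j}$ be its part of lowest degree $j<b$ in $\xi''$. If $\tau(\xi')=1$ and $\xi''$ is arbitrary, the points $((1-\lambda\eta)\xi',\lambda\xi'')$, $\lambda\in\C$, lie in $\Pi$. There $f_2$ and $f_3$ are $O(\lambda^b)$. Dividing by $\lambda^j$ and letting $\lambda\to0$ gives $f_{1,j}(\xi',\xi'')=0$. Since $f_{1,j}$ is homogeneous in $\xi'$, it vanishes identically, a contradiction. So $f_1=0$.

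The polynomial $f_3$ is homogeneous of degree $2a+2b+1$, while $\deg f_2\leq2a+b+1$. Homogenizing the relation with $\omega$ shows that $\omega^b$ divides $f_3$. So $f_3=\xi_n^b\xi_\ell^{a+1}\omega^bf$ with a form $f$ of degree $a$. By \eqref{eq:F3}, $\omega^bf$ has degree at most $b$ in $(\xi_1,\dots,\xi_e)$. Hence $f$ depends only on $\xi_{e+1},\dots,\xi_n$.

Now substitute $\xi''=(1-\tau)\theta$, where $\theta=(\theta_{\ell+1},\dots,\theta_n)$ has coordinate sum $1$. As $f_2$ is homogeneous of degree $b$ in $\xi''$, the relation becomes
\begin{equation}\label{eq:theta}
f_2(\xi',\theta)=-\theta_n^b\,\xi_\ell^{a+1}f\bigl(\xi',(1-\tau)\theta\bigr).
\end{equation}
Thus the form $f_2(\xi',\cdot)$, of degree $b$ in $n-\ell\geq2$ variables, vanishes to order $b$ along $\theta_n=0$. It follows that $f_2=\xi_n^bh(\xi')$, where $h$ is a combination of monomials of $G$. Take $\theta=(0,\dots,0,1)$ in \eqref{eq:theta}. The value of $f$ is then a multiple of $(1-\kappa)^a$ if $n$ is odd, and a form of degree $a$ in $\xi_\ell$ and $1-\kappa$ if $n$ is even. In both cases $h\in\Span\{g_j:j\in J\}$. Each $g_j$ has a monomial which occurs neither in $G$ nor in another $g_i$, so $h=0$. Hence $f_2=0$. Then the homogeneous polynomial $f_3$ vanishes on $\Pi$, so $f_3=0$.

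\smallskip
\textbf{(C)} \textit{Infinitesimal deformations.} Put $\xi_i=|z_i|^2$ and consider the functions
\[
u_{j\alpha\beta}=z_n^bz_\ell^{a+1}z^\alpha\bar z^\beta\sigma^j,\qquad0\leq j\leq a,
\]
where $\alpha,\beta\in\N^n$ satisfy
\begin{align*}
|\alpha|&=a+b-j,&\alpha_1+\dots+\alpha_e&\leq b,\\
\beta_1+\dots+\beta_\ell&\leq a-j,&\beta_{\ell+1}+\dots+\beta_n&=b.
\end{align*}
When $\sigma^j$ is expanded, the exponent of $z$ in each term is one of those in \eqref{eq:F3}. So $u_{j\alpha\beta}=\bar Y\cdot H_F$ with a polynomial map $Y$. On the sphere $\sigma^j$ can be replaced by $(1-\kappa)^j$. Then each term has degree at most $a$ in $\bar z_1,\dots,\bar z_\ell$ and degree $b$ in $\bar z_{\ell+1},\dots,\bar z_n$, so the exponent of $\bar z$ occurs in $F_2$. Hence also $u_{j\alpha\beta}=X\cdot\bar H_F$ with a polynomial map $X$, and $u_{j\alpha\beta}\in\Sigma(H_F)$.

These functions are linearly independent on the sphere. Indeed, they are all homogeneous of the same degree in $z$. By Fourier expansion a relation on the sphere splits into bihomogeneous relations, so it holds on $\C^n$. Let $j$ be the largest index occurring in it. The terms of degree $b+j$ in $\bar z_{\ell+1},\dots,\bar z_n$ give $\eta^j\sum_{\alpha,\beta}c_{j\alpha\beta}z^\alpha\bar z^\beta=0$ for its coefficients $c_{j\alpha\beta}$. So these all vanish, and the relation is trivial.

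For each $j$ there are $\binom{b+e}{e}\binom{a-j+\ell}{\ell}$ choices of $\beta$ and at least as many choices of $\alpha$. By \eqref{eq:Sigma},
\[
\dim\hol(H_F)\geq\binom{b+e}{e}^2\sum_{i=0}^a\binom{i+\ell}{\ell}^2\geq\frac{a^{2\ell+1}b^{2e}}{(2\ell+1)(\ell!\,e!)^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
The upper bounds follow from Theorem \ref{thm:general}, since $(2k+n)/n\leq2d$. For $n=2$ the map $H^{m-1}_2$ gives the lower bounds. Let $n\geq3$, and assume $C\geq5$ in Proposition \ref{prop:many}. Put
\[
\lambda=\min\{d,m^{1/\ell}\},\qquad\mu=(m/\lambda^\ell)^{1/e}.
\]
Then $m=\lambda^\ell\mu^e$, and $m\leq K(n,d)\leq(2d)^{n-1}$ implies $1\leq\mu\leq2^{n-1}\lambda$. If $\lambda<C$, then $\lambda m^2$ is bounded in terms of $n$, and the identity map suffices. Otherwise take $a=\lfloor\lambda/C\rfloor$ and $b=\min\{a,\lfloor\mu\rfloor\}$. The map from Proposition \ref{prop:many} has degree at most $5a\leq d$ and at most $Ca^\ell b^e\leq m$ components. The ratios $a/\lambda$ and $b/\mu$ are bounded below by positive constants depending only on $n$. Hence
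\[
D_n(m,d)\geq c_n\lambda^{2\ell+1}\mu^{2e}=c_n\lambda m^2.
\]

It remains to reach each large target dimension exactly. As in \cite{DL}, this is done with two coprime increments. Let $\xi^\alpha$ be a monomial of top degree in an admissible $F$, and replace it by
\[
\xi^\alpha\omega\qquad\text{or by}\qquad\xi^\alpha\bigl((\xi_1+\xi_2)\omega+\xi_3+\dots+\xi_n\bigr).
\]
This raises the number of monomials by $n-1$ or by $3n-4$. The result is again admissible, because the part of top degree of a polynomial vanishing on $\Pi$ is divisible by $\omega$. In the first case the part of degree $|\alpha|+1$ of a relation is thus a constant multiple of $\xi^\alpha\omega$. In the second case the part of degree $|\alpha|+2$ is a combination of $\xi^\alpha\xi_1\omega$ and $\xi^\alpha\xi_2\omega$. Removing the factor $\omega$ reduces the second case to the first, and the first to $F$. Moreover $\Sigma(H_F)$ can only increase under these operations, since $z^\gamma=\sum_i\bar z_i(z_iz^\gamma)$ on the sphere for each $\gamma$.

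Given a large $m$, apply Proposition \ref{prop:many} with $b=1$ and the largest $a$ satisfying $Ca^\ell\leq m-3n^2$. Every integer which is at least $3n^2$ is a nonnegative integer combination of the coprime numbers $n-1$ and $3n-4$. So the two operations lead to an admissible polynomial with exactly $m$ monomials. After decreasing $c_n$, its sphere map satisfies $\dim\hol\geq c\,a^{2\ell+1}\geq c_nm^{2+1/\ell}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BER} M.~S. Baouendi, P.~Ebenfelt and L.~P. Rothschild, \textit{Real submanifolds in complex space and their mappings}, Princeton Mathematical Series 47, Princeton University Press, 1999.

\bibitem{CD} D.~W. Catlin and J.~P. D'Angelo, \textit{A stabilization theorem for Hermitian forms and applications to holomorphic mappings}, Math. Res. Lett. \textbf{3} (1996), 149--166.

\bibitem{CM} S.~S. Chern and J.~K. Moser, \textit{Real hypersurfaces in complex manifolds}, Acta Math. \textbf{133} (1974), 219--271.

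\bibitem{DA88} J.~P. D'Angelo, \textit{Polynomial proper maps between balls}, Duke Math. J. \textbf{57} (1988), 211--219.

\bibitem{DA03} J.~P. D'Angelo, \textit{Homogenization, reflection, and the X-variety}, Indiana Univ. Math. J. \textbf{52} (2003), 1113--1133.

\bibitem{DL} J.~P. D'Angelo and J.~Lebl, \textit{Complexity results for CR mappings between spheres}, Internat. J. Math. \textbf{20} (2009), 149--166.

\bibitem{DGH} E.~Danielsen-Jensen, D.~Grundmeier, A.~Al Helal, V.~D. Kunz, J.~Lebl, M.~Xiao and W.~Zhu, \textit{Degree-three rational sphere maps: sharp denominator region and Gram normal forms}, arXiv:2608.29451.

\bibitem{dSLR1} G.~della Sala, B.~Lamel and M.~Reiter, \textit{Local and infinitesimal rigidity of hypersurface embeddings}, Trans. Amer. Math. Soc. \textbf{369} (2017), 7829--7860.

\bibitem{dSLR2} G.~della Sala, B.~Lamel and M.~Reiter, \textit{Sufficient and necessary conditions for local rigidity of CR mappings and higher order infinitesimal deformations}, arXiv:1906.02584.

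\bibitem{DR} M.~A. Dritschel and J.~Rovnyak, \textit{The operator Fej\'er--Riesz theorem}, arXiv:0903.3639.

\bibitem{EG} M.~Eastwood and A.~R. Gover, \textit{Prolongation on contact manifolds}, arXiv:0910.5519.

\bibitem{FHJZ} J.~Faran, X.~Huang, S.~Ji and Y.~Zhang, \textit{Polynomial and rational maps between balls}, Pure Appl. Math. Q. \textbf{6} (2010), 829--842.

\bibitem{Fo} F.~Forstneri\v c, \textit{Extending proper holomorphic mappings of positive codimension}, Invent. Math. \textbf{95} (1989), 31--61.

\bibitem{HJ} X.~Huang and S.~Ji, \textit{Mapping $\mathbf B^n$ into $\mathbf B^{2n-1}$}, Invent. Math. \textbf{145} (2001), 219--250.

\bibitem{La} B.~Lamel, \textit{Holomorphic maps of real submanifolds in complex spaces of different dimensions}, Pacific J. Math. \textbf{201} (2001), 357--387.

\bibitem{LM} B.~Lamel and N.~Mir, \textit{Convergence of formal CR mappings into strongly pseudoconvex Cauchy--Riemann manifolds}, Invent. Math. \textbf{210} (2017), 963--985.

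\bibitem{Le} J.~Lebl, \textit{Normal forms, Hermitian operators, and CR maps of spheres and hyperquadrics}, Michigan Math. J. \textbf{60} (2011), 603--628; arXiv:0906.0325.

\bibitem{Ne} K.~Neusser, \textit{Prolongation on regular infinitesimal flag manifolds}, arXiv:1012.1686.

\bibitem{Re} M.~Reiter, \textit{The reflection map and infinitesimal deformations of sphere mappings}, J. Geom. Anal., doi:10.1007/s12220-019-00298-w; arXiv:1906.02587.

\end{thebibliography}

\end{document}
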